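\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Bl}{Bl}

\title{Cobordism classes of toric and rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hirzebruch's problem on Chern numbers for smooth projective toric varieties of dimension $n\ge3$. We show that a complex cobordism class of Todd genus one contains such a variety as soon as its $\chi_y$-genus satisfies certain inequalities, with no condition on the other Chern numbers. If $n\le5$, or if the $g$-vector is non-decreasing, these inequalities agree up to constants with Stanley's necessary conditions. We deduce that a class of dimension at least three contains a smooth projective rational variety if and only if its Todd genus is one.
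\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Milnor, every class of positive dimension in the complex cobordism ring $\Omega_*$ contains a smooth projective variety, possibly disconnected. Hirzebruch \cite{H58} asked which classes contain a connected one, or equivalently, which collections of integers are the Chern numbers of such a variety; see \cite{BV} for a recent discussion.

The same question can be asked for any family of varieties, and for toric varieties it belongs to toric topology \cite[Chapter 9]{BP}. For the topological analogs of toric varieties there is no obstruction: Buchstaber, Panov and Ray \cite{BPR} showed that each class of complex dimension at least two contains a quasitoric manifold. Smooth projective toric varieties are more constrained. For a class $\alpha\in\Omega_n$ of complex dimension $n$, set $d=\lfloor n/2\rfloor$ and write
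\[
\chi_{-t}(\alpha)=\sum_{i=0}^n h_it^i,\qquad g_i=h_i-h_{i-1},\qquad g(\alpha)=(g_1,\dots,g_d).
\]
The number $h_0$ is the Todd genus $\Td(\alpha)$. If $\alpha$ contains a smooth projective toric variety, then $\Td(\alpha)=1$, and Stanley's theorem \cite{St} gives (see Remark~\ref{rem:Macaulay})
\begin{equation}\label{eqn:necessary}
g_i\ge0\quad(1\le i\le d),\qquad g_{i-1}\ge g_i^{(i-1)/i}\quad(2\le i\le d).
\end{equation}

These conditions involve only $d+1$ linear combinations of Chern numbers, while the rank of $\Omega_n$ is the number of partitions of $n$. The problem of finding the remaining constraints was taken up by Wilfong \cite{W1}. He determined the classes of smooth projective toric varieties for $n\le3$, and showed for $n=4$ that the other Chern numbers can be prescribed freely for a range of $g$-vectors. In higher dimensions, Wilfong \cite{W2} and Solomadin and Ustinovskiy \cite{SU} constructed toric polynomial generators of $\Omega_*$, and the classes of some special families have been computed, see e.g.\ \cite{GL}. As a sum of toric classes has Todd genus larger than one, generation does not tell us which classes are toric. We know of no general existence result for $n\ge5$.

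In this paper we treat all dimensions. We first show that the combinatorial type of a fan constrains, in general, nothing but the $\chi_y$-genus.

\begin{thm}[Theorem~\ref{thm:family}]\label{thm:A}
For each $n\ge3$ there is a smooth projective toric $n$-fold $X_0$ such that every class $\alpha\in\Omega_n$ with $\chi_y(\alpha)=\chi_y(X_0)$ contains a smooth projective toric variety whose fan is combinatorially equivalent to that of $X_0$.
\end{thm}

Our main result gives a large supply of $\chi_y$-genera for which all classes are toric.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:B}
For each $n\ge3$ there is a constant $C$ with the following property. Let $\alpha\in\Omega_n$ have Todd genus one, and suppose that $g(\alpha)$ satisfies
\begin{equation}\label{eqn:sufficient}
g_i\ge C\quad(1\le i\le d),\qquad g_j\ge Cg_i^{(i-1)/i}\quad(1\le i,j\le d,\ |i-j|=1).
\end{equation}
Then $\alpha$ contains a smooth projective toric variety.
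\end{thm}

For $j=i-1$, the inequalities in \eqref{eqn:sufficient} are those of \eqref{eqn:necessary} up to the factor $C$. Those with $j=i+1$ are redundant if $n\le5$, and also, after enlarging $C$, if $g_1\le\dots\le g_d$. In these cases Theorem~\ref{thm:B} answers the toric problem up to constants. In every dimension, it shows that the inequalities $\Td\ge0$ and $g_i\ge0$ generate all homogeneous linear inequalities among the Chern numbers of toric varieties, and that there are no further congruences (Corollary~\ref{cor:linear}). We do not obtain a complete classification: the classes that satisfy Stanley's conditions but not \eqref{eqn:sufficient} are in general left undecided.

For rational varieties we do get a complete answer to Hirzebruch's question.

\begin{thm}[Theorem~\ref{thm:rational}]\label{thm:C}
Let $n\ge3$. A class $\alpha\in\Omega_n$ contains a smooth projective rational variety if and only if $\Td(\alpha)=1$.
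\end{thm}

The proofs rest on the following observation. If we modify a toric variety along an invariant curve, the change in its cobordism class depends \emph{linearly} on the degrees of the normal bundle, up to a constant. Using the blow-up formula from the double point cobordism of Levine and Pandharipande \cite{LP}, we show that the linear parts span the kernel of $\chi_y$ over $\Z$ (Proposition~\ref{prop:kernel}). We then construct a family of mutually cobordant toric varieties in which any number of these degrees vary independently. The practice of comparing toric blow-ups through their Milnor numbers comes from \cite{W2,SU}, and families of toric varieties depending on integer parameters were used in low dimensions in \cite{W1}. For the use of the kernel of $\chi_y$ with rational coefficients in the study of Chern numbers, see Kotschick \cite{K}.

Here is an outline. In \S\ref{sec:prelim} we collect the facts on cobordism that we need. In \S\ref{sec:local} we define twists and local modifications of toric varieties, and in \S\ref{sec:kernel} we use them to generate the kernel of $\chi_y$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:toric}, and Theorem~\ref{thm:C} in \S\ref{sec:rational}. A computation of Milnor numbers is deferred to Appendix~\ref{app}.

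\section{Complex cobordism}\label{sec:prelim}

We work over $\C$. Toric varieties are smooth, and projective unless we say otherwise. An \emph{invariant subvariety} is the closure of a torus orbit. The projective bundle $\PP(N)$ parametrizes lines in $N$. Throughout, $n\ge3$ and $d=\lfloor n/2\rfloor$.

\subsection{Chern numbers and the $\chi_y$-genus}

We grade $\Omega_*$ by complex dimension. For $\alpha\in\Omega_k$, the Milnor number $s_k(\alpha)$ is the Chern number given by the $k$th power sum of the Chern roots of the tangent bundle. It vanishes on products of classes of positive dimension. Let
\[
m_k=\gcd\Big\{\tbinom{k+1}{i}:1\le i\le k\Big\}.
\]

\begin{theorem}[Milnor, Novikov; see {\cite[Chapter VII]{Stong}}]\label{thm:MN}
A class in $\Omega_k$ is determined by its Chern numbers. If $x_k\in\Omega_k$, $k\ge1$, are classes with $s_k(x_k)=\pm m_k$, then $\Omega_*$ is the polynomial ring $\Z[x_1,x_2,\dots]$.
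\end{theorem}

One may take $x_1=[\PP^1]$ and $x_2=[\PP^2]$.

We write $h(\alpha)=\chi_{-t}(\alpha)=\sum_i h_i(\alpha)t^i$. This is a ring homomorphism $\Omega_*\to\Z[t]$, with $h_i(X)=(-1)^i\chi(X,\Omega^i_X)$ for $X$ smooth and projective, and $h_i=h_{k-i}$ on $\Omega_k$ \cite{H66}. Let $K_k\subset\Omega_k$ be the kernel of $h$, and let $K_*=\bigoplus_k K_k$. Two classes in $\Omega_n$ differ by an element of $K_n$ exactly when they have the same Todd genus and the same $g$-vector. Since $h(\PP^1)=1+t$ and $h([\PP^1]^2-[\PP^2])=t$, the map $(\Td,g):\Omega_n\to\Z^{d+1}$ is onto.

\begin{lemma}\label{lem:ideal}
Suppose that $x_n\in K_n$ and $s_n(x_n)=\pm m_n$ for all $n\ge3$. Then $K_*$ is the ideal $(x_3,x_4,\dots)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:MN}, $\Omega_*=\Z[x_1,x_2]\oplus(x_3,x_4,\dots)$ with $x_1=[\PP^1]$, $x_2=[\PP^2]$. The polynomials $h(x_1^{k-2j}x_2^j)=(1+t)^{k-2j}(1+t+t^2)^j$, for fixed $k$, vanish to different orders at $t=-1$. So $h$ is injective on each graded piece of $\Z[x_1,x_2]$.
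\end{proof}

For a toric variety $X$ we have $h_i(X)=b_{2i}(X)$, and these numbers depend only on the numbers of cones of each dimension in the fan \cite[\S12.3]{CLS}. They are unimodal by the hard Lefschetz theorem.

\begin{remark}\label{rem:Macaulay}
Stanley \cite{St} showed that for $X$ toric, $(1,g_1,\dots,g_d)$ is the Hilbert function of a graded algebra generated in degree one. If $g_{i-1}=0$, then $g_i=0$. Otherwise write $g_{i-1}=\binom{x}{i-1}$ with $x\ge i-1$ real. Macaulay's theorem, in the form given in \cite{BFS}, says that $g_i\le\binom{x+1}{i}=\frac{x+1}{i}g_{i-1}$. Each of the $i-1$ factors $\frac{x-k}{i-1-k}$ of $g_{i-1}$ is at least $\frac{x+1}{i}$, and \eqref{eqn:necessary} follows. We use the second part of \eqref{eqn:necessary} only for comparison.
\end{remark}

\subsection{Blow-ups}

For a vector bundle $N$ of rank $c\ge2$ on a smooth projective variety $Y$, put
\[
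\beta(Y,N)=[\PP_{\PP(N)}(\sO(-1)\oplus\sO)]-[\PP_Y(N\oplus\sO)].
\]
If $Y$ is a subvariety of a smooth projective $n$-fold $X$ with normal bundle $N$, the double point relation \cite{LP} for the deformation to the normal cone reads
\begin{equation}\label{eqn:blowup}
[\Bl_YX]=[X]+\beta(Y,N);
\end{equation}
see \cite[\S4.1]{LYZ} for this form. As $h$ is multiplicative in projective bundles, $h(\beta(Y,N))=(t+\dots+t^{c-1})h(Y)$. Thus blowing up $Y$ preserves the Todd genus and adds to the $g$-vector the vector $\delta(Y)\in\Z^d$ with entries
\begin{equation}\label{eqn:delta}
\delta_j(Y)=h_{j-1}(Y)-h_{j-c}(Y),\qquad c=n-\dim Y.
\end{equation}
For $j\le d$ we have $(j-1)+(j-c)<\dim Y$. If $Y$ is toric, symmetry and unimodality therefore give
\begin{equation}\label{eqn:deltabound}
0\le\delta_j(Y)\le h_{j-1}(Y).
\end{equation}

\section{Local modifications of toric varieties}\label{sec:local}

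\subsection{Twisting over the projective line}

Let $X$ be a toric $k$-fold. For a maximal cone $\sigma$ of its fan, let $w_{\sigma,1},\dots,w_{\sigma,k}$ be the characters dual to the generators of $\sigma$, viewed as linear forms on $\R^k$. Let $f$ be a symmetric polynomial in $k$ variables. The localization theorem \cite{AB} says that
\begin{equation}\label{eqn:Bott}
\sum_\sigma\frac{f(w_{\sigma,1},\dots,w_{\sigma,k})}{w_{\sigma,1}\cdots w_{\sigma,k}}
\end{equation}
is a polynomial on $\R^k$. If $f$ is homogeneous of degree $k$, this polynomial is the Chern number of $X$ given by $f$.

Let $V$ be a variety with a torus action and let $v$ be a cocharacter. We write $V_v\to\PP^1$ for the bundle with fiber $V$ associated through $v$ to the $\G_m$-torsor $\A^2\setminus0\to\PP^1$. Thus $V_0=V\times\PP^1$. An equivariant vector bundle $N$ on $V$ gives a vector bundle $N_v$ on $V_v$. If $F$ is a toric $r$-fold, then $F_v$ is a toric $(r+1)$-fold. We fix the sign convention so that its maximal cones in $\R^r\times\R$ are
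\[
\sigma+\R_{\ge0}(0,1)\quad\text{and}\quad\sigma+\R_{\ge0}(v,-1),
\]
where $\sigma$ runs over the maximal cones of $F$.

\begin{lemma}\label{lem:linear}
The class $\tau(F,v):=[F_v]-[F_0]$ lies in $K_{r+1}$ and is additive in $v$.
\end{lemma}

\begin{proof}
The fans of $F_v$ and $F_0$ are combinatorially equivalent, which gives the first assertion. Let $f$ be a symmetric polynomial in $r+1$ variables, homogeneous of degree $r+1$. By \eqref{eqn:Bott} for $F$,
\[
P(x,z)=\sum_\sigma\frac{f(w_{\sigma,1}(x),\dots,w_{\sigma,r}(x),z)}{w_{\sigma,1}(x)\cdots w_{\sigma,r}(x)}
\]
is a polynomial. It is homogeneous of degree one, say $P(x,z)=\ell(x)+bz$. The dual bases of the two cones of $F_v$ over $\sigma$ are $(w_{\sigma,i}(x),z)$ and $(w_{\sigma,i}(x+zv),-z)$. So the Chern number of $F_v$ given by $f$ is
\[
\frac{P(x,z)-P(x+zv,-z)}{z}=2b-\ell(v).
\]
The corresponding Chern number of $\tau(F,v)$ is $-\ell(v)$.
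\end{proof}

\subsection{Local models}

\begin{definition}
Let $r\ge2$. A \emph{local model} of dimension $r$ is a toric $r$-fold $F$ with a toric morphism $F\to\PP^r$ that is an isomorphism away from the origin of $\A^r\subset\PP^r$. For $v\in\Z^r$ we set
\[
\kappa(F,v)=\tau(F,v)-\tau(\PP^r,v)\in K_{r+1}.
\]
\end{definition}

The fan of a local model is obtained from that of $\PP^r$ by subdividing the positive orthant without changing its proper faces. Blowing up an invariant subvariety over the origin produces another local model.

Let $X$ be a toric $n$-fold. We can insert local models into $X$ in two ways.

First, let $F$ have dimension $n$. Identify a maximal cone of $X$ with the positive orthant and subdivide it as in $F$. We call this \emph{inserting $F$ at a fixed point}.

Second, let $F$ have dimension $r=n-1$, and let $\Gamma\subset X$ be an invariant curve, cut out by invariant divisors $H_1,\dots,H_r$. Let $u_1,\dots,u_r$ be the corresponding ray generators, and $u_\pm$ the remaining generators of the two maximal cones that contain them. Then
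\[
u_++u_-=\sum_iv_iu_i,\qquad v_i=-H_i\cdot\Gamma.
\]
We call $v=(v_1,\dots,v_r)$ the \emph{type} of $\Gamma$. In the basis $u_1,\dots,u_r,u_+$, the two cones are those of $(\A^r)_v$. Subdivide them as in $F_v$. We call this \emph{inserting $F$ along $\Gamma$}. Cones that do not contain all of $u_1,\dots,u_r$ are unchanged.

\begin{lemma}\label{lem:insert}
In both cases the result $X'$ is a smooth projective toric variety. For the insertion at a fixed point,
\[
[X']=[X]+[F]-[\PP^n].
\]
For the insertion along a curve of type $v$,
\[
[X']=[X]+([F]-[\PP^r])[\PP^1]+\kappa(F,v).
\]
\end{lemma}

\begin{proof}
Smoothness is clear. An ample divisor on $F$ is linearly equivalent to a multiple of the pulled back hyperplane class plus a combination $E$ of exceptional divisors, and $E$ is then ample over the projective space. Let $E'$ be the divisor on $X'$ with the same coefficients on the new rays. Over each modified affine chart of $X$, the pair $(X',E')$ is the restriction of $(F,E)$ to affine space, or its product with $\A^1$. Over the other charts $X'\to X$ is an isomorphism. So $E'$ is relatively ample and $X'$ is projective.

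In passing from $X$ to $X'$ we remove and add the same maximal cones as in passing from $\PP^n$ to $F$, respectively from $(\PP^r)_v$ to $F_v$. The formulas now follow from \eqref{eqn:Bott}.
\end{proof}

\subsection{Local models with a prescribed subvariety}

\begin{lemma}\label{lem:embed}
Let $Z$ be a toric variety and let $N=N_1\oplus\dots\oplus N_c$, $c\ge1$, be a sum of equivariant line bundles with each $N_j^{-1}$ ample. Suppose that the total space $V$ of $N$ has dimension $r\ge2$. Then $V$ is isomorphic, as a (non-projective) toric variety, to an invariant open subset of a local model $F$, in such a way that the zero section $Z$ lies over the origin.
\end{lemma}

\begin{proof}
The $N_j^{-1}$ are globally generated, so $V$ is projective over an affine variety. Its fan is therefore the normal fan of a full-dimensional lattice polyhedron
\[
Q=\{m:\langle m,u\rangle\ge-a_u\text{ for all ray generators }u\}
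\]
\cite[\S7.2]{CLS}. The polytopes of the $N_j^{-1}$ are full-dimensional, so the cone of characters regular on $V$ has non-empty interior. This interior contains a basis $\epsilon_1,\dots,\epsilon_r$ of the character lattice: extend a primitive interior vector to a basis, and add a large multiple of it to the other basis vectors. We have $\langle\epsilon_i,u\rangle>0$ for all $i$ and $u$. Take the $\epsilon_i$ as coordinates on $\A^r$.

At a vertex $m$ of $Q$, let $w_{m,1},\dots,w_{m,r}$ be the primitive edge vectors. The points $m+w_{m,j}$ lie in $Q$. After translating $Q$, we may assume that all the points $m$ and $m+w_{m,j}$ have positive coordinates. Choose $k>0$ so large that $k\epsilon_i\in Q$ for all $i$. Let $I$ be the monomial ideal generated by the characters $m$, $m+w_{m,j}$ and $k\epsilon_i$. Its zero locus is the origin. Its Newton polyhedron is contained in $Q$, and has the same tangent cone as $Q$ at each vertex $m$ of $Q$.

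Over $\A^r$, the fan of the normalized blow-up of $\PP^r$ along $I$ is the normal fan of this Newton polyhedron \cite[\S11.3]{CLS}. It thus contains the fan of $V$. By \cite[Theorem 11.1.9]{CLS}, the normalized blow-up has a projective toric resolution $F$ that preserves all smooth cones. This $F$ is a local model containing $V$. The coordinates $\epsilon_i$ vanish on every invariant divisor of $V$, hence on $Z$.
\end{proof}

In particular, each toric variety of dimension less than $n$ is an invariant subvariety over the origin of some local model of dimension $n$.

\section{The kernel of the $\chi_y$-genus}\label{sec:kernel}

\begin{prop}\label{prop:kernel}
The group $K_n$ is generated by the classes $\kappa(F,e_1)$, where $F$ runs over the local models of dimension $n-1$ and $e_1=(1,0,\dots,0)$.
\end{prop}

We prove this by way of an auxiliary family of classes. Let $Z$ be a toric variety with torus $T_Z$, and let $N$ be a sum of $c\ge2$ equivariant line bundles on $Z$, with $\dim Z+c=n-1$. Let $v$ be a cocharacter of the torus $T_Z\times\G_m^c$ of the total space of $N$. Put
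\[
b(Z,N,v)=\beta(Z_v,N_v)-\beta(Z_0,N_0)\in\Omega_n.
\]
Let $J_n$ be the subgroup generated by these classes, and let $J_*=\bigoplus_{n\ge3}J_n$. Since $h(Z_v)=h(Z_0)$, we have $J_*\subset K_*$.

\begin{lemma}\label{lem:JK}
We have $J_*=K_*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Milnor}, for each $n\ge3$ there is $x_n\in J_n$ with $s_n(x_n)=m_n$. Together with $[\PP^1]$ and $[\PP^2]$, these classes generate the ring $\Omega_*$. The projective bundles appearing in $b(Z,N,v)$ are toric, so $\Omega_*$ is additively generated by toric varieties. For $W$ toric,
\[
[W]\cdot b(Z,N,v)=b(Z\times W,N,v),
\]
where $N$ is pulled back from $Z$ and $v$ acts trivially on $W$. Hence $J_*$ is an ideal, and Lemma~\ref{lem:ideal} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $K'\subset K_n$ be the subgroup generated by the classes $\kappa(F,e_1)$. A permutation of the coordinates of $\A^{n-1}$ takes local models to local models. By Lemma~\ref{lem:linear}, $K'$ therefore contains $\kappa(F,v)$ for all $F$ and $v$. In view of Lemma~\ref{lem:JK}, we must show that $b(Z,N,v)\in K'$.

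Suppose first that the duals of the summands of $N$ are ample. Let $F$ be the local model of Lemma~\ref{lem:embed}, and let $F'=\Bl_ZF$. Then $F'_v$ is the blow-up of $F_v$ along $Z_v$, which has normal bundle $N_v$. By \eqref{eqn:blowup},
\[
b(Z,N,v)=\kappa(F',v)-\kappa(F,v)\in K'.
\]

In general, choose an ample equivariant line bundle $H$ on $Z$ and put
\[
\phi(k)=b(Z,N\otimes H^{-k},v),\qquad k\in\Z.
\]
We have just seen that $\phi(k)\in K'$ for $k\gg0$. Since $(N\otimes H^{-k})_v=N_v\otimes H_v^{-k}$, each Chern number of $\phi(k)$ is a polynomial in $k$ of degree at most $n$. Thus
\[
\sum_{j=0}^{n+1}(-1)^j\binom{n+1}{j}\phi(k+j)=0
\]
in $\Omega_n$ for all $k$. Descending induction on $k$ gives $\phi(0)\in K'$.
\end{proof}

\section{Toric representatives}\label{sec:toric}

\subsection{Varying the Chern numbers within a combinatorial type}

\begin{lemma}\label{lem:base}
Let $s\ge1$. There are toric $n$-folds $X(a)$, indexed by $a\in\Z^s$, with pairwise disjoint invariant curves $\Gamma_1,\dots,\Gamma_s$, such that
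\begin{enumerate}
\item $\Gamma_j$ has type $(-a_j,1,0,\dots,0)$;
\item the class $[X(a)]$ is independent of $a$;
\item the combinatorial type of the fan of $X(a)$, with the positions of the cones of the $\Gamma_j$, is independent of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\PP^1\times\PP^1$, blow up fixed points until there are at least $s+1$ of them. Then blow up $s+1$ distinct fixed points. We obtain a toric surface $S$ with disjoint invariant $(-1)$-curves $D_0,\dots,D_s$. Let $A$ and $B$ be the pullbacks of the two rulings. Given $a$, choose $a_0\in\{0,1\}$ and $b\in\Z$ with $\sum_{j=0}^sa_j^2=2b$, and let
\[
L=\sO_S\Big(A+bB-\sum_{j=0}^sa_jD_j\Big).
\]
Then $L\cdot D_j=a_j$ and $L^2=0$.

Let $Y=\PP_S(\sO\oplus L)$. The first Chern class $y$ of its relative tangent bundle has degree two on the fibers and satisfies $y^2=c_1(L)^2$. Hence the Chern numbers of $Y$ are
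\[
c_1^3=6c_1^2(S)+2L^2,\qquad c_1c_2=2c_1^2(S)+2c_2(S),\qquad c_3=2c_2(S).
\]
They do not depend on $a$. So $X(a)=Y\times\PP^{n-3}$ satisfies (2).

The section $\PP(\sO)\subset Y$ has normal bundle $L$. Let $\Gamma_j$ be the copy of $D_j$ in this section, times a fixed point of $\PP^{n-3}$. It is cut out by the preimages of the section, of $D_j$, and of $n-3$ coordinate hyperplanes. Their degrees on $\Gamma_j$ are $a_j,-1,0,\dots,0$. This gives (1), and (3) is clear.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:family}
There is a toric $n$-fold $X_0$ such that every class in $[X_0]+K_n$ contains a toric variety whose fan is combinatorially equivalent to that of $X_0$.
\end{theorem}

\begin{proof}
The group $K_n$ is finitely generated. By Proposition~\ref{prop:kernel}, there are local models $F_1,\dots,F_s$ such that the $\kappa(F_j,e_1)$ generate it. Take $X(a)$ as in Lemma~\ref{lem:base} and insert $F_j$ along $\Gamma_j$ for each $j$. The insertions do not interfere, as the curves are disjoint. Call the result $X'(a)$. Its combinatorial type is independent of $a$, and Lemmas~\ref{lem:linear} and~\ref{lem:insert} give
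\[
[X'(a)]=[X'(0)]-\sum_{j=1}^sa_j\,\kappa(F_j,e_1).
\]
We take $X_0=X'(0)$.
\end{proof}

\subsection{Varying the $g$-vector}

Call a vector $g\in\Z^d$ \emph{full} if every class $\alpha\in\Omega_n$ with $\Td(\alpha)=1$ and $g(\alpha)=g$ contains a toric variety. Theorem~\ref{thm:family} shows that $g(X_0)$ is full. Let $G\subset\Z^d$ be the monoid generated by the $g$-vectors of the local models of dimension $n$. From now on $e_1,\dots,e_d$ is the standard basis of $\Z^d$.

\begin{lemma}\label{lem:full}
If $g$ is full, so is every element of $g+G$.
\end{lemma}

\begin{proof}
Let $F$ be a local model, and let $\alpha$ have Todd genus one and $g$-vector $g+g(F)$. Since $g(\PP^n)=0$, the class $\alpha-[F]+[\PP^n]$ contains a toric variety. Inserting $F$ at one of its fixed points gives a toric variety in the class $\alpha$.
\end{proof}

We now produce elements of $G$. Let $Z$ be an invariant subvariety of codimension at least two over the origin of a local model $F$. Its normal bundle is a sum of equivariant line bundles. So the exceptional divisor of $\Bl_ZF$ contains an invariant section isomorphic to $Z$, which we can blow up in turn. It follows that
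\begin{equation}\label{eqn:repeat}
g(F)+q\,\delta(Z)\in G\qquad\text{for all integers }q\ge0.
\end{equation}

\begin{lemma}\label{lem:monotone}
If $z\in\Z^d$ and $z_1\ge\dots\ge z_d\ge0$, then $z+de_1\in G$.
\end{lemma}

\begin{proof}
The blow-up of $\PP^n$ at the origin has $g$-vector $e_1$. For $1\le i\le d$, its exceptional divisor contains an invariant $\PP^{i-1}$, and $\delta(\PP^{i-1})=e_1+\dots+e_i$ by \eqref{eqn:delta}. Apply \eqref{eqn:repeat} with $q=z_i-z_{i+1}$, where $z_{d+1}=0$, and sum over $i$.
\end{proof}

For $2\le i\le d$ and $1\le j\le d$, put
\[
\theta_{ij}=\begin{cases}j/i&\text{if }j<i,\\ (i-1)/i&\text{if }j=i,\\ (i-1)/(j-1)&\text{if }j>i.\end{cases}
\]
All these numbers lie in $[1/d,\,1-1/d]$.

\begin{lemma}\label{lem:approx}
There is a constant $A=A(n)$ such that, for $1\le i\le d$ and each integer $x\ge0$, there is an element $\gamma_i(x)\in G$ with the following properties: $\gamma_1(x)=xe_1$, and for $i\ge2$ the $j$th entry of $\gamma_i(x)-xe_i$ has absolute value at most $Ax^{\theta_{ij}}$.
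\end{lemma}

\begin{proof}
We have $e_1\in G$, and we take $\gamma_i(0)=0$. So assume $i\ge2$ and $x\ge1$. Implied constants depend only on $n$. Let
\[
m=\lfloor x^{1/i}\rfloor+1,\qquad q=\lfloor x/m^{i-1}\rfloor.
\]
Then $2\le m\le2x^{1/i}$ and $q\le m$.

By Lemma~\ref{lem:embed}, there is a local model, independent of $x$, that contains $(\PP^1\times\PP^1)^{i-1}$ as an invariant subvariety over the origin. Replace one of the $i-1$ surface factors by a fixed point, and blow up the local model along the resulting subvariety. The strict transform of the product is the product in which that factor has been blown up at the point. After $(i-1)(m-2)$ such steps, we reach a local model $F$ containing a product $Z$ of $i-1$ toric surfaces with $b_2=m$. Its codimension is $n-2i+2\ge2$. Put $\gamma_i(x)=g(F)+q\,\delta(Z)$, which lies in $G$ by \eqref{eqn:repeat}.

A product of $a$ toric surfaces with $b_2\le m$ has $h_l=O(m^{a-|a-l|})$. The $O(m)$ centers used in the construction of $F$ are such products with $a=i-2$. By \eqref{eqn:deltabound},
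\[
g_j(F)=O\big(1+m^{i-1-|i-1-j|}\big),\qquad q\,\delta_j(Z)=O\big(m^{i-|i-j|}\big).
\]
For $j<i$, both terms are $O(m^j)=O(x^{j/i})$. For $j>i$, both are $O(1+m^{2i-j})$, which is $O(x^{\theta_{ij}})$ because $(2i-j)(j-1)\le i(i-1)$. Finally, $h(Z)=(1+mt+t^2)^{i-1}$, so \eqref{eqn:delta} gives $\delta_i(Z)=m^{i-1}+O(m^{i-2})$. The $i$th entry of $\gamma_i(x)$ is therefore $x+O(m^{i-1})$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:main}
There is a constant $C=C(n)$ such that every $g\in\Z^d$ satisfying \eqref{eqn:sufficient} is full.
\end{theorem}

\begin{proof}
Put $y=g-g(X_0)$. By Lemma~\ref{lem:full}, it suffices to show that $y\in G$. We will subtract the vectors of Lemma~\ref{lem:approx} from $y$ on smaller and smaller scales, until Lemma~\ref{lem:monotone} applies.

For $C$ large we have $g_j/2\le y_j\le g_j$. Iterating \eqref{eqn:sufficient} gives $g_j\ge Cg_i^{\theta_{ij}}$ for $i\ge2$ and $j\ne i$. Together with $g_j\ge C$, which takes care of $i=j$, this yields
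\begin{equation}\label{eqn:small}
y_i^{\theta_{ij}}\le2C^{-1/d}y_j\qquad(2\le i\le d,\ 1\le j\le d).
\end{equation}

For an integer $k\ge0$, let
\[
R_j(k)=4^{d-j}2^k,\qquad y_j(k)=\min\{y_j,R_j(k)\}.
\]
Let $k_0$ be an integer depending only on $n$, to be chosen below, and take $k_1\ge k_0$ with $y(k_1)=y$. We define $z(k)\in\Z^d$ for $k_0\le k\le k_1$ by $z(k_1)=y$ and
\[
z(k)=z(k+1)-\sum_{i=1}^d\gamma_i(x_i(k)),\qquad x_i(k)=\max\{0,\,z_i(k+1)-R_i(k)\}.
\]
Then $y-z(k)\in G$, and by Lemma~\ref{lem:approx},
\begin{equation}\label{eqn:step}
z_j(k)=\min\{z_j(k+1),R_j(k)\}+E_j(k),\qquad|E_j(k)|\le A\sum_{i\ge2}x_i(k)^{\theta_{ij}}.
\end{equation}

We claim that, if $k_0$ and then $C$ are large enough,
\begin{equation}\label{eqn:claim}
|z_j(k)-y_j(k)|\le\tfrac12y_j(k)\qquad(1\le j\le d,\ k_0\le k\le k_1).
\end{equation}
This is trivial for $k=k_1$. Let $k<k_1$, and suppose that it holds for all larger indices. For $k\le l<k_1$ we then have $x_i(l)\le3\cdot4^d\,2^l$, and $x_i(l)=0$ unless $2^l\le\frac32y_i$. Summing geometric series, we find a constant $A'$, depending only on $n$, with
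\begin{equation}\label{eqn:errors}
|E_j(k)|\le A'\,2^{k(1-1/d)},\qquad\sum_{l=k}^{k_1-1}|E_j(l)|\le A'\sum_{i\ge2}y_i^{\theta_{ij}}.
\end{equation}
There are two cases.

Suppose that $y_j\ge R_j(k+1)$. Then $z_j(k+1)\ge\frac12R_j(k+1)=R_j(k)=y_j(k)$, so $z_j(k)-y_j(k)=E_j(k)$. As $y_j(k)\ge2^k$, the first estimate in \eqref{eqn:errors} gives \eqref{eqn:claim}, provided that $2^{k_0/d}\ge2A'$.

Suppose that $y_j<R_j(k+1)$. Then $y_j(k)\ge y_j/2$. We have $y_j(l)=\min\{y_j(l+1),R_j(l)\}$ for all $l$, and taking the minimum with a fixed number does not increase distances. Hence \eqref{eqn:step}, \eqref{eqn:errors} and \eqref{eqn:small} give
\[
|z_j(k)-y_j(k)|\le\sum_{l=k}^{k_1-1}|E_j(l)|\le2dA'C^{-1/d}y_j.
\]
For $C$ large this is at most $y_j/4$, and the claim is proved.

We also require $2^{k_0-1}\ge d$ and $C\ge2R_1(k_0)$. Then $y_j(k_0)=R_j(k_0)$ for all $j$. By \eqref{eqn:claim}, the vector $z=z(k_0)$ satisfies $z_j-z_{j+1}\ge2^{k_0-1}$ for $j<d$, and $z_d\ge2^{k_0-1}$. So $z-de_1$ is non-increasing and non-negative. Lemma~\ref{lem:monotone} gives $z\in G$, whence $y\in G$.
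\end{proof}

\subsection{Inequalities and congruences}

The exponents in \eqref{eqn:sufficient} are less than one, so Theorem~\ref{thm:main} has the following special case.

\begin{corollary}\label{cor:ray}
Let $g,u\in\Z^d$, with all entries of $u$ positive. Then $g+qu$ is full for all sufficiently large integers $q$.
\end{corollary}

\begin{corollary}\label{cor:linear}
Let $n\ge3$.
\begin{enumerate}
\item A real linear combination of Chern numbers is non-negative on all toric $n$-folds if and only if it is a non-negative linear combination of $\Td,g_1,\dots,g_d$.
\item Let $m\ge2$. A class in $\Omega_n/m\Omega_n$ contains a toric variety if and only if its Todd genus is $1$ modulo $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The condition is sufficient by \eqref{eqn:necessary}. Conversely, a linear function that is non-negative on toric varieties is non-negative on $[X_0]+K_n$, so it vanishes on $K_n$. It thus has the form $\lambda_0\Td+\sum_i\lambda_ig_i$. Evaluation on $\PP^n$ gives $\lambda_0\ge0$. Corollary~\ref{cor:ray} gives $\sum_i\lambda_iu_i\ge0$ for all positive integer vectors $u$, so $\lambda_i\ge0$ for all $i$.

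(2) Necessity is clear. Lift the given class to $\alpha\in\Omega_n$ with $\Td(\alpha)=1$. Choose $\alpha'\in\Omega_n$ with $\Td(\alpha')=0$ and $g(\alpha')=(1,\dots,1)$. By Corollary~\ref{cor:ray}, $\alpha+mq\alpha'$ contains a toric variety for $q$ large.
\end{proof}

\section{Rational varieties}\label{sec:rational}

The inequalities on the $g$-vector disappear once we allow a single blow-up with a non-invariant center.

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:rational}
Let $n\ge3$. A class $\alpha\in\Omega_n$ contains a smooth projective rational variety if and only if $\Td(\alpha)=1$. In that case it contains the blow-up of a toric variety along a product $D\times\PP^k$, where $D$ is a smooth plane curve and $k=\max\{d-2,0\}$.
\end{theorem}

\begin{proof}
The Todd genus $\chi(X,\sO_X)$ is a birational invariant, so the condition is necessary.

Assume that $\Td(\alpha)=1$. Since $k+2<n$, Lemma~\ref{lem:embed} gives a local model $F$ of dimension $n$ that contains $\PP^2\times\PP^k$ over the origin. Let $D\subset\PP^2$ be a smooth curve of genus $p$, and let $N$ be the normal bundle of $Y=D\times\PP^k$ in $F$. The codimension of $Y$ is at least two. As $h(D)=(1-p)(1+t)$, formula \eqref{eqn:delta} gives $\delta(Y)=(1-p)u$, where
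\[
u=(1)\ \text{ if }d=1,\qquad u=(1,1)\ \text{ if }d=2,\qquad u=(1,2,\dots,2,1)\ \text{ if }d\ge3.
\]
The class
\[
\alpha'=\alpha-[F]+[\PP^n]-\beta(Y,N)
\]
has Todd genus one and $g$-vector $g(\alpha)-g(F)+(p-1)u$. If $D$ has large degree, then $\alpha'$ contains a toric variety by Corollary~\ref{cor:ray}. Insert $F$ at one of its fixed points. The resulting toric variety contains $Y$ with normal bundle $N$. By Lemma~\ref{lem:insert} and \eqref{eqn:blowup}, its blow-up along $Y$ has class $\alpha$.
\end{proof}

\begin{remark}
The assumption $n\ge3$ cannot be dropped. A rational surface has $c_1^2\le9$, whereas the class $2[\PP^2]-[\PP^1\times\PP^1]$ has Todd genus one and $c_1^2=10$.
\end{remark}

\appendix
\section{Milnor numbers of twisted blow-ups}\label{app}

We keep the notation of \S\ref{sec:kernel}. The computation below is of the same kind as those in \cite{W2,SU}.

\begin{prop}\label{prop:Milnor}
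For each $n\ge3$, the group $s_n(J_n)\subset\Z$ contains $m_n$.
\end{prop}

\begin{proof}
Fix $i$ with $1\le i\le n-2$, and put $c=n-i\ge2$. Take $Z=\PP(\C^i)$ and $N=\sO(1)\oplus\sO^{c-1}$. Let $v$ act with weight $\pm1$ on the first coordinate of $\C^i$, trivially on the other coordinates and on $\sO^{c-1}$, and in the induced way on $\sO(1)$. We choose the sign so that
\[
Y:=Z_v=\PP_{\PP^1}(\sO(-1)\oplus\sO^{i-1}).
\]
Then $\dim Y=i$ and $N_v=\sO_Y(1)\oplus\sO^{c-1}$, and $\lambda=c_1(\sO_Y(1))$ satisfies $\int_Y\lambda^i=1$. The class $\beta(Z_0,N_0)=[\PP^1]\beta(Z,N)$ is decomposable. Hence
\[
b_i:=s_n(b(Z,N,v))=s_n(\beta(Y,N_v)).
\]

On $\PP_Y(N_v\oplus\sO)$, the class $\xi=c_1(\sO(1))$ satisfies $(\xi+\lambda)\xi^c=0$. So $\int\xi^{n-k}\lambda^k=(-1)^{i-k}$ for $0\le k\le i$, and the integral vanishes for $k>i$. The tangent bundle is stably the sum of $T_Y$ and a bundle with Chern roots $\xi+\lambda$ and $\xi$, the latter taken $c$ times. Since $i<n$, the bundle $T_Y$ does not contribute to $s_n$. The Milnor number of $\PP_Y(N_v\oplus\sO)$ is therefore
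\[
t_i:=(-1)^i(n-i)+\sum_{k=0}^i(-1)^{i-k}\binom nk=(-1)^i(n-i)+\binom{n-1}{i}.
\]

In the same way, $\eta=c_1(\sO(1))$ on $\PP_Y(N_v)$ satisfies $\int\eta^{n-1}=(-1)^i$. Consider the $\PP^1$-bundle $\PP(\sO(-1)\oplus\sO)$ over $\PP_Y(N_v)$. The first Chern class $y$ of its relative tangent bundle has degree two on the fibers, and $y^2=\eta^2$. Its Milnor number is $\int y^n=(-1)^i\varepsilon$, where $\varepsilon=2$ for $n$ odd and $\varepsilon=0$ for $n$ even. Thus
\[
b_i=(-1)^i\varepsilon-t_i.
\]

Let $I\subset s_n(J_n)$ be the subgroup generated by $b_1,\dots,b_{n-2}$. Since $t_1=0$, we have $\varepsilon\in I$, and hence $t_1,\dots,t_{n-2}\in I$. For $n=3$ we are done, as $m_3=2$.

Let $n\ge4$, and extend the formula for $t_i$ to $t_0=n+1$. If $n$ is odd, then $t_0\in2\Z\subset I$. If $n$ is even, then $t_0=t_{n-2}\in I$. By Pascal's rule,
\[
t_i+2t_{i-1}+t_{i-2}=\binom{n+1}{i}\qquad(2\le i\le n-2).
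\]
So $I$ contains $\binom{n+1}{i}$ for $1\le i\le n-2$. As $n-2\ge\lfloor(n+1)/2\rfloor$, by symmetry it contains $\binom{n+1}{i}$ for all $1\le i\le n$, and therefore $m_n$.
\end{proof}

\end{document}
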